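\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\seq}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\zbar}{\bar z}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\indd}{\operatorname{ind}}
\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize claim}}$}
\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
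\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Hereditary stability and sparsity in sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets $A\seq\Z$ such that $(\Z,+,0,B)$ is superstable of $U$-rank $\omega$ for every infinite $B\seq A$. The answer is a combinatorial sparsity condition, which is strictly weaker than Conant's geometric sparsity and than the mutual algebraicity used by Conant and Laskowski. We also show that $(\Z,+,0,B)$ is stable for all $B\seq A$ if and only if it is NIP for all $B\seq A$, if and only if $A$ omits large additive grids. In that case all subsets of $A$ can be named at once without losing stability. Finally, we find the exact limit on growth. If $A\seq\N$ and $(\Z,+,0,A)$ is superstable, then $A$ has at most $n^{o(1)}$ elements below $n$, and no smaller bound holds, even for sets satisfying our condition.
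\end{abstract}

\maketitle

\section{Introduction}

Few stable groups are simpler than $(\Z,+,0)$, yet its stable expansions are far from classified. Write $\cZ_A$ for $(\Z,+,0,A)$. The first sets $A$ for which $\cZ_A$ is a proper stable expansion, such as the powers of $2$, were found by Palac\'in and Sklinos \cite{PaSk} and by Poizat \cite{Po}. Conant \cite{CoSS} then gave a general condition. He calls $A$ \emph{geometrically sparse} if some $f\colon A\to\R^+$ moves points by a bounded amount and has $\{s/t:s,t\in f(A),~t\leq s\}$ closed and discrete. His main theorem says that $\Th(\cZ_A)$ is superstable of $U$-rank $\omega$ for every infinite set of this kind.

Further families were found in \cite{LaPo} and \cite{CoMS}, and all of them were unified by Conant and Laskowski \cite{CoLa}. Their hypothesis is that the structure $A^{\indd}$ induced on $A$ by $(\Z,+,0,1)$ is \emph{mutually algebraic}, that is, of $U$-rank $1$ with trivial forking. Their conclusion is that $\Th(\cZ_B)$ is superstable of $U$-rank $\omega$ whenever $F$ is finite and $B\seq A+F$ is infinite. Under the same hypothesis, Conant, d'Elb\'ee, Halevi, Jimenez, and Rideau-Kikuchi \cite[Theorem F]{CDHJR} proved superstability of
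\[
\cZ_A^\sharp:=(\Z,+,0,(B)_{B\seq A}).
\]

These theorems are hereditary: when they apply to $A$, they apply to its infinite subsets. Stability itself is not hereditary, and a description of all sets $A$ with $\cZ_A$ stable would include a description of all countable stable graphs (see \cite[Theorem E and Section 1.3]{CDHJR}, and \cite{Gio} for related work on $U$-ranks). So the natural end point for this line of results is the following.

\begin{problem}
Characterize the sets $A\seq\Z$ such that $\Th(\cZ_B)$ is superstable of $U$-rank $\omega$ for every infinite $B\seq A$. Do the same for stability.
\end{problem}

We solve both parts. Let $\pm A=A\cup(-A)$. A \emph{representation} of $b$ is an expression $b=z_1+\ldots+z_l$ with terms $z_t\in\pm A$. Its \emph{subsums} are the sums $\sum_{t\in I}z_t$ with $I$ nonempty, and it \emph{avoids} a set $F$ if no subsum lies in $F$. Let $N_k(b,F)$ be the set of $a\in A$ such that $a$ or $-a$ occurs in a representation of $b$ that has at most $k$ terms and avoids $F$. Given positive integers $k_1,\ldots,k_d$, we call $A$ \emph{$(k_1,\ldots,k_d)$-deep} if, for every $n$,
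\[
\forall F_1\,\exists b_1\,\ldots\,\forall F_d\,\exists b_d\quad N_{k_1}(b_1,F_1)\cap\ldots\cap N_{k_d}(b_d,F_d)\neq\emptyset,
\]
where each $b_s$ ranges over $\Z$ and each $F_s$ over sets of at most $n$ integers. The \emph{depth} of $A$ is the supremum of the lengths of the sequences for which $A$ is deep. We call $A$ \emph{shallow} if there is no infinite sequence $k_1,k_2,\ldots$ such that $A$ is $(k_1,\ldots,k_d)$-deep for all $d$, and none such that $A$ is $(k_d,\ldots,k_1)$-deep for all $d$. In particular, sets of finite depth are shallow. Our main result is as follows.

\begin{alphatheorem}\label{A}
For infinite $A\seq\Z$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $A$ is shallow.
\item $\Th(\cZ_B)$ is superstable of $U$-rank $\omega$ for every infinite $B\seq A$.
\item $\Th(\cZ^\sharp_A)$ is superstable of $U$-rank $\omega$.
\end{enumerate}
If these hold and $F\seq\Z$ is finite, then every subset of $A+F$ is shallow.
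\end{alphatheorem}

Section \ref{sec:ex} compares this with the earlier results. Infinite geometrically sparse sets have depth $1$, as do all infinite sets of integers covered by the theorem of Conant and Laskowski. There are shallow sets of every finite depth, and also of infinite depth. For the latter $U(A^{\indd})=\omega$, so the general inequality $U(\cZ_A)\leq U(A^{\indd})\cdot\omega$ of \cite{CoSS,CoLa} gives only $\omega^2$.

Theorem \ref{A} rests on a characterization of hereditary stability by a forbidden configuration. A \emph{$k$-grid of size $n$} in $A$ is a family of representations
\[
u_i+v_j=z^1_{ij}+\ldots+z^k_{ij}\qquad(1\leq i,j\leq n),
\]
with $u_i,v_j\in\Z$, such that for each nonempty $I\seq\{1,\ldots,k\}$ the $n^2$ subsums $\sum_{t\in I}z^t_{ij}$ are distinct. We call $A$ \emph{grid-free} if, for each $k$, its $k$-grids have bounded size.

\begin{alphatheorem}\label{B}
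For $A\seq\Z$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $A$ is grid-free.
\item For each $k$, there are only finitely many constant sequences $(k,\ldots,k)$ for which $A$ is deep.
\item $\Th(\cZ^\sharp_A)$ is stable.
\item $\Th(\cZ_B)$ is stable for every $B\seq A$.
\item $\Th(\cZ_B)$ is NIP for every $B\seq A$.
\end{enumerate}
\end{alphatheorem}

Unlike the arguments in \cite{CoSS,CoMS,CoLa}, ours do not pass through the induced structure. In Section \ref{sec:stable} we show that, for grid-free $A$, forking over a model $M$ is connectivity in the matroid of linear dependence modulo $M$. In Section \ref{sec:IP} we use large grids to build a single subset with the independence property. Section \ref{sec:rank} relates depth to $U$-rank and completes both proofs. It also characterizes hereditary superstability (Corollary \ref{cor:ss}).

Several ideas come from the theory of sparse graphs. Depth is modeled on the splitter game of Grohe, Kreutzer, and Siebertz \cite{GKS}. Theorem \ref{B} is an additive analogue of the fact that stability, NIP, and nowhere denseness agree for graph classes closed under subgraphs \cite{PoZi,AdAd}. Our description of forking parallels that of Ivanov \cite{Iv} for superflat graphs (see also \cite{PrTo}). The graph results do not apply directly, because linear equations can have complete Gaifman graphs even on geometrically sparse sets; consider $x+y=z+w$ on $\{n!:n\in\N\}+\{0,1\}$. The use of grids and finite satisfiability to study unary expansions goes back to Baldwin and Shelah \cite{BaSh} and was developed by Braunfeld and Laskowski \cite{BrLa1,BrLa2}, who also prove general collapses of NIP to stability.

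Our last result concerns growth. Let $A(n)=|A\cap\{1,\ldots,n\}|$. Geometrically sparse sets have $A(n)=O(\log n)$, while stable subsets of $\N$ have upper Banach density $0$ by an argument of Goldbring \cite[Proposition 7.2 and Theorem 8.8]{CoSS}. In Section \ref{sec:growth} we close this gap for superstable sets.

\begin{alphatheorem}\label{C}$~$
\begin{enumerate}[$(a)$]
\item Suppose that $A\seq\N$ and $\Th(\cZ_A)$ is superstable, or that $A\seq\Z$ is grid-free. Then for every $\epsilon>0$ we have $|A\cap I|=O(|I|^\epsilon)$, uniformly over finite intervals $I\seq\Z$.
\item Suppose $g(n)=O(n^\epsilon)$ for every $\epsilon>0$. Then there is an infinite $A\seq\N$ of depth $1$ such that $A(n)\geq g(n)$ for all large $n$.
\end{enumerate}
\end{alphatheorem}

\section{Preliminaries on representations and circuits}\label{sec:pre}

Fix $A\seq\Z$ and let $[n]=\{1,\ldots,n\}$. Throughout, $T$ denotes either $\Th(\cZ_A)$ or $\Th(\cZ_A^\sharp)$, with a constant added for $1$. The constant affects none of the properties we study. Let $\UU$ be a monster model of $T$ and let $A^*=A(\UU)$. The letters $M,M',\ldots$ denote small elementary submodels, of which $\Z$ is one. We use the standard facts on forking, canonical bases, and ranks from \cite[Chapter 1]{Pi}. In particular, in a stable theory a type over a model has a unique nonforking extension to any larger set, and this extension is both an heir and a coheir.

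The set $N_k(b,F)$ makes sense for $b\in\UU$ and $F\seq\UU$, with $A^*$ in place of $A$. It grows with $k$, shrinks as $F$ grows, and is uniformly definable for $F$ of a given finite size. By saturation, $N_k(b,M)$ is the intersection of the sets $N_k(b,F)$ for finite $F\seq M$.

\begin{definition}
Let $\sigma$ be a finite sequence of positive integers, and write $(k,\sigma)$ for the result of placing $k$ in front of $\sigma$. For $X\seq A$, define statements $\theta_{\sigma,n}(X)$ as follows.
\begin{enumerate}
\item $\theta_{\emptyset,n}(X)$ says that $X\neq\emptyset$.
\item $\theta_{(k,\sigma),n}(X)$ says that for every $F$ with $|F|\leq n$ there is $b$ such that $\theta_{\sigma,n}(X\cap N_k(b,F))$.
\end{enumerate}
The set $X$ is \textbf{$\sigma$-deep} (in $A$) if $\theta_{\sigma,n}(X)$ holds for all $n$.
\end{definition}

For $X=A$ this is the definition from the introduction. We view it as a game in which $F_s$ and $b_s$ are chosen in round $s$. The definition also applies to definable $X\seq A^*$, with $F$ and $b$ taken from $\UU$. Then $\theta_{\sigma,n}(X)$ is a first-order condition on the parameters of $X$.

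\begin{remark}\label{rem:mono}
Both of the following are immediate by induction on the length of $\sigma$.
\begin{enumerate}[$(a)$]
\item $\theta_{\sigma,n}(X)$ remains true if we enlarge $X$ or $A$, decrease $n$, increase entries of $\sigma$, or pass to a subsequence of $\sigma$. So subsets of shallow sets are shallow.
\item If $\theta_{\sigma,n}(X)$ and $\theta_{\sigma,n'}(X')$ fail, then so does $\theta_{\sigma,n+n'}(X\cup X')$; take the union of the two witnessing sets $F$. So if $X\cup X'$ is $\sigma$-deep, then $X$ or $X'$ is.
\end{enumerate}
\end{remark}

\begin{fact}\label{fact:Ram}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{\cite{ErRa}} Let $f(i,j)$ be a function defined for $i<j$ in an infinite subset of $\N$. On the pairs from some infinite subset, $f$ is injective, or depends only on $i$, or depends only on $j$.
\item \textnormal{\cite[Section 5.1]{GRS}} For all $p,r,h$ there is $h'$ with the following property. If the pairs $(P,P')$ of $p$-element subsets of $[h']$ are colored with $r$ colors, then there are $H,H'\seq[h']$ of size $h$ such that all pairs with $P\seq H$ and $P'\seq H'$ have the same color.
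\end{enumerate}
\end{fact}

A \textbf{circuit} of an indexed family of vectors is a minimal set of indices whose vectors are linearly dependent. We write $\sqcup$ for the disjoint union of families.

\begin{fact}\textnormal{\cite[Chapter 4]{Ox}}\label{fact:mat}
In any family of vectors, being equal or lying on a common circuit is an equivalence relation on indices. The spans of its classes, called \textbf{components}, form a direct sum.
\end{fact}

Circuits are finite, so the statement for infinite families follows from the finite case.

\begin{definition}
Let $c$, $d$, and $E$ be families in a $\Q$-vector space. Then $c$ and $d$ are \textbf{linked through $E$} if there are $x\in\spn c$, $y\in\spn d$, and a finite (possibly empty) tuple $\zbar$ from $E$ such that $x+y\in\spn\zbar$ and $x\notin\spn\zbar$.
\end{definition}

\begin{lemma}\label{lem:circuit}
If some circuit of $c\sqcup d\sqcup E$ meets both $c$ and $d$, then $c$ and $d$ are linked through $E$.
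\end{lemma}
\begin{proof}
Let $\zbar$ be the part of the circuit in $E$. The circuit carries a linear relation with all coefficients nonzero. Let $x$ and $y$ be the contributions of $c$ and $d$ to it, so that $x+y\in\spn\zbar$. Since the circuit meets $d$, its part in $c\sqcup E$ is independent. Hence $x\notin\spn\zbar$.
\end{proof}

For any model $M$, the group $\UU/M$ is a $\Q$-vector space. It is torsion-free because $M\prec\UU$, and divisible because $\UU=n\UU+\Z$ for all $n\geq1$. We say that tuples from $\UU$ are \textbf{linked over $M$} if their images in $\UU/M$ are linked through the family $(a+M)_{a\in A^*}$.

\section{Grid-free sets are stable}\label{sec:stable}

In this section $A$ is grid-free. We first show that representations of a large sumset split into a row part and a column part.

\begin{lemma}\label{lem:split}
Let $G\models\Th(\cZ_A)$ and $k\geq0$. Suppose $u_i+v_j=z^1_{ij}+\ldots+z^k_{ij}$ for all $i<j$ in an infinite set $H\seq\N$, where $u_i,v_j\in G$ and $z^t_{ij}\in\pm A(G)$. Then there are an infinite $H'\seq H$, a possibly empty $I\seq[k]$, and $e\in G$ such that $\sum_{t\in I}z^t_{ij}=u_i+e$ for all $i<j$ in $H'$.
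\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$ then $u_i$ is constant, and we take $e=-u_i$. Let $k\geq1$. By Fact \ref{fact:Ram}$(a)$, we may assume that for each nonempty $J\seq[k]$ the function $s^J_{ij}=\sum_{t\in J}z^t_{ij}$ is injective or depends on only one of $i,j$. If all of these were injective, any indices $i_1<\ldots<i_n<j_1<\ldots<j_n$ would give a $k$-grid of size $n$ in $G$, and hence there would be one in $\Z$. This is impossible for large $n$.

So some $s^J_{ij}$ has the form $f(i)$ or $g(j)$. In the first case, apply the induction hypothesis to the terms outside $J$, with $u_i-f(i)$ in place of $u_i$, and add $J$ to the resulting set $I$. In the second case, apply it to the terms outside $J$, with $v_j-g(j)$ in place of $v_j$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $x,y\in\UU$ and $\tp(x/My)$ is finitely satisfiable in $M$. If $x+y=z_1+\ldots+z_k$ with $z_t\in\pm A^*$, then $\sum_{t\in I}z_t\in x+M$ for some possibly empty $I\seq[k]$.
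\end{lemma}
\begin{proof}
Suppose not, and work in the language of $\cZ_A$. By L\"owenheim--Skolem there is a countable $M_0\prec M$ such that $\tp(x/M_0y)$ is finitely satisfiable in $M_0$. Enumerate $M_0$ as $e_0,e_1,\ldots$. Let $\varphi_i(u,v)$ say that $u+v$ has a representation $z'_1+\ldots+z'_k$ with $\sum_{t\in I}z'_t\neq u+e_l$ for all $I\seq[k]$ and $l\leq i$. Then $\varphi_i(x,y)$ holds for all $i$.

By finite satisfiability, choose $u_i\in M_0$ with $\varphi_i(u_i,y)$. By elementarity, choose $v_j\in M_0$ with $\varphi_i(u_i,v_j)$ for all $i<j$, and choose witnesses $z^t_{ij}\in M_0$. Lemma \ref{lem:split}, applied in $M_0$, gives $H'$, $I$, and $e=e_l$. Any $i<j$ in $H'$ with $i\geq l$ contradict the choice of witnesses.
\end{proof}

\begin{corollary}\label{cor:fs}
If $c,d$ are finite tuples and $\tp(c/Md)$ is finitely satisfiable in $M$, then $c$ and $d$ are not linked over $M$.
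\end{corollary}
\begin{proof}
Otherwise, clearing denominators gives $x+y=\sum n_tz_t$ in $\UU$, with $n_t\in\Z$ and $z_t\in A^*$. Here $x$ is in the group generated by $c$, $y$ is in the group generated by $Md$, and $x\notin\spn\zbar$ modulo $M$. Write each $n_tz_t$ as $|n_t|$ equal terms from $\pm A^*$. Then Lemma \ref{lem:key} puts $x$ in $\spn\zbar$ modulo $M$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $c,c',d$ be finite tuples with $\tp(c/M)=\tp(c'/M)$. Suppose that, over $M$, $c'$ is not linked with $cd$ and $c$ is not linked with $d$. Then some automorphism of $\UU$ fixes $Md$ pointwise and exchanges $c$ and $c'$.
\end{lemma}
\begin{proof}
Consider the family $c\sqcup c'\sqcup d\sqcup A^*$ in $\UU/M$. By Lemma \ref{lem:circuit}, no circuit meets two of $c,c',d$. Let $W$ be the span of the components meeting $c$, and $W'$ the span of those meeting $c'$. By Fact \ref{fact:mat}, we can write $\UU/M=W\oplus W'\oplus W''$, where $W''$ contains all the other components, and in particular contains $d$. Let $H,H',H''$ be the preimages in $\UU$ of the three summands. Then $A^*\seq H\cup H'\cup H''$.

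Fix an automorphism $\alpha$ of $\UU$ over $M$ with $\alpha(c)=c'$. The space $W$ is spanned by $c$ and the circuits of $c\sqcup A^*$ that meet $c$, and $W'$ has the same description in terms of $c'$. Hence $\alpha(H)=H'$. Define
\[
\tau(h+h'+h'')=\alpha(h)+\alpha^{-1}(h')+h''\qquad(h\in H,~h'\in H',~h''\in H'').
\]
If $h+h'+h''=0$ then all three terms lie in $M$, which $\alpha$ fixes. So $\tau$ is a well-defined additive involution of $\UU$. It fixes $Md$ and exchanges $c$ and $c'$. For $a\in A^*$ we have $\tau(a)\in\{\alpha(a),\alpha^{-1}(a),a\}$. Every predicate of the language names a subset of $A^*$, so $\tau$ maps it into itself, and therefore onto itself.
\end{proof}

\begin{theorem}\label{thm:stable}
If $A$ is grid-free then $T$ is stable. Moreover, finite tuples $c,d$ satisfy $c\ind_Md$ if and only if they are not linked over $M$.
\end{theorem}
\begin{proof}
Suppose there are a formula $\varphi$ and tuples $(c_i)_{i\in\N}$ in a model $M$ such that $\varphi(c_i,c_j)$ holds exactly when $i<j$. Let $p$ be the global limit type of this sequence along a nonprincipal ultrafilter. Take $c'\models p|M$ and $c\models p|Mc'$. Then $\varphi(c_i,c')\wedge\neg\varphi(c',c_i)$ holds for all $i$, and so $\varphi(c,c')\wedge\neg\varphi(c',c)$ holds. But Corollary \ref{cor:fs} and Lemma \ref{lem:swap}, with $d$ empty, give an automorphism exchanging $c$ and $c'$. So $T$ is stable.

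If $c\ind_Md$ then $c$ and $d$ are not linked, by Corollary \ref{cor:fs}. Conversely, suppose they are not linked. Choose $c'\models\tp(c/M)$ with $c'\ind_Mcd$. Corollary \ref{cor:fs} and Lemma \ref{lem:swap} give $\tp(c/Md)=\tp(c'/Md)$, and so $c\ind_Md$.
\end{proof}

\section{Grids and the independence property}\label{sec:IP}

In this section $A$ is not grid-free and $T=\Th(\cZ_A)$. An array of tuples indexed by the \emph{cells} $(i,j)\in\Q\times\Q$ is \textbf{indiscernible} if the type of a finite subarray, with rows and columns in increasing order, depends only on its dimensions. A function on cells is \textbf{additive} if it has the form $f(i,j)=u_i+v_j$. Equivalently, all of its second differences $f(i,j)-f(i',j)-f(i,j')+f(i',j')$ vanish. Rational linear combinations are computed in $\UU\otimes\Q$.

We first extract a grid that carries only one additive linear form.

\begin{lemma}\label{lem:array}
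There are $m\geq1$, a vector $c\in\Z^m$ with no zero coordinate, and an indiscernible array $(\abar_{ij})$ of $m$-tuples from $A^*$ such that:
\begin{enumerate}[$(i)$]
\item $w_{ij}:=c\cdot\abar_{ij}$ is additive, and is injective along each row and each column;
\item if $\ell\in\Q^m$ and $\ell\cdot\abar_{ij}$ is additive, then $\ell\in\Q c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $k$ such that $A$ has arbitrarily large $k$-grids. By Fact \ref{fact:Ram}$(b)$ and compactness, there is an indiscernible array $(z^1_{ij},\ldots,z^k_{ij})$ from $\pm A^*$ whose sum is additive and whose subsums are injective functions of $(i,j)$.

Let $\Phi$ be the space of functions from cells to $\UU\otimes\Q$, modulo constant functions. Let $\Phi_1$ and $\Phi_2$ be the subspaces given by functions of $i$ alone and of $j$ alone. Then $\Phi_1\cap\Phi_2=0$, and $z^1+\ldots+z^k=u+v$ for some $u\in\Phi_1$ and $v\in\Phi_2$.

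We claim that $\Phi_1$ and $\Phi_2$ are linked through $(z^t)_{t\in[k]}$. If not, then no component of $\Phi_1\sqcup\Phi_2\sqcup(z^t)_t$ meets both $\Phi_1$ and $\Phi_2$. Let $I$ be the set of $t$ whose component meets $\Phi_1$. Fact \ref{fact:mat} gives $\sum_{t\in I}z^t=u$ and $\sum_{t\notin I}z^t=v$. One of these sums is nonempty, and this contradicts injectivity.

Choose a minimal $J\seq[k]$ such that $\Phi_1$ and $\Phi_2$ are linked through $\zbar=(z^t)_{t\in J}$. Let $P=\{\ell\in\Q^J:\ell\cdot\zbar\in\Phi_1+\Phi_2\}$. For $\ell\in P$, write $\ell\cdot\zbar=x_\ell+y_\ell$ with $x_\ell\in\Phi_1$ and $y_\ell\in\Phi_2$. By the choice of $J$, the subspace $P_0=\{\ell\in P:x_\ell\in\spn\zbar\}$ is proper, and it contains every vector of $P$ having a zero coordinate. If $\dim P\geq2$, then such vectors span $P$, as one sees from a basis in reduced echelon form. So $P=\Q c$ for an integer vector $c\notin P_0$, and $c$ has no zero coordinate.

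Neither $x_c$ nor $y_c$ lies in $\spn\zbar$, so both are nonzero. By indiscernibility, $c\cdot\zbar_{ij}$ is then injective along rows and columns. Also by indiscernibility, for each $t$ one of $z^t,-z^t$ takes all of its values in $A^*$. Changing signs in $\zbar$ and $c$ accordingly finishes the proof.
\end{proof}

Fix such an array for the rest of the section.

\begin{lemma}\label{lem:rel}
If $\Gamma$ is a finite set of cells, $\ell_\gamma\in\Q^m$, and $\sum_{\gamma\in\Gamma}\ell_\gamma\cdot\abar_\gamma=r\in\Z$, then each $\ell_\gamma$ lies in $\Q c$.
\end{lemma}
\begin{proof}
Fix $\gamma=(i,j)\in\Gamma$, and take $i'>i$ and $j'>j$ sufficiently close to $i$ and $j$. By indiscernibility, the equation remains true if row $i$ is replaced by row $i'$, or column $j$ by column $j'$, or both. In the alternating sum of these four equations, everything cancels except a second difference of $\ell_\gamma\cdot\abar$. So one such second difference vanishes, and hence all do. Now apply Lemma \ref{lem:array}$(ii)$.
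\end{proof}

\begin{theorem}\label{thm:IP}
If $A$ is not grid-free, then $\Th(\cZ_B)$ has the independence property for some $B\seq A$.
\end{theorem}
\begin{proof}
For a set $B$, let $L(B)=\{c\cdot\bbar:\bbar\in B^m\}$.

\smallskip
\noindent\textit{Claim}: Let $B\seq A$ and $E\seq\Q\times\Q$ be finite and nonempty. Let $B'$ consist of $B$ and the entries of $\abar_\gamma$ for $\gamma\in E$. Then $L(B')\cap\Z=L(B)$, and $w_\delta\in L(B')$ if and only if $\delta\in E$.

\noindent\textit{Proof}: Take $\bbar\in(B')^m$. For each $t$ with $b_t\notin B$, choose a cell of $E$ and a coordinate at which $b_t$ occurs. Collecting terms gives
\[
c\cdot\bbar=r+\sum_{\gamma\in E}\ell_\gamma\cdot\abar_\gamma,\qquad\text{where }r=\sum_{t:\,b_t\in B}c_tb_t.
\]
The vectors $\ell_\gamma$ have at most $m$ nonzero coordinates in total. Suppose $c\cdot\bbar$ is an integer, or equals $w_\delta$ with $\delta\notin E$. By Lemma \ref{lem:rel}, each $\ell_\gamma$ is a multiple of $c$, so at most one of them is nonzero. Thus $c\cdot\bbar=r+\lambda w_\gamma$ for some $\gamma\in E$ with $\ell_\gamma=\lambda c$.

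Suppose $w_\delta=r+\lambda w_\gamma$ with $\delta\notin E$. The cells $\delta$ and $\gamma$ differ in some coordinate. By indiscernibility, a small change of $\delta$ in that coordinate leaves $w_\delta$ unchanged. This contradicts Lemma \ref{lem:array}$(i)$.

Suppose instead that $c\cdot\bbar\in\Z$. Since $w$ is not constant, $\lambda=0$. So every $\ell_\gamma$ is zero, and adding up all their coordinates gives $\sum_{t:\,b_t\notin B}c_t=0$. Replacing each $b_t\notin B$ by one fixed element of $B$, we see that $c\cdot\bbar=r\in L(B)$.\claim

\smallskip
We construct increasing finite sets $B_n\seq A$ and $D_n\seq\Z$ with $L(B_n)\cap D_n=\emptyset$. Let $B_1$ be a singleton and $D_1=\emptyset$. At stage $n$, select rows labeled by $i\in[n]$ and columns labeled by $S\seq[n]$, and apply the claim to $B_n$ and the cells with $i\in S$. Since $\Z\prec\UU$, there are integers $u_i,v_S$ and a finite set $B_{n+1}$ such that $B_n\seq B_{n+1}\seq A$, $L(B_{n+1})\cap D_n=\emptyset$, and
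\[
u_i+v_S\in L(B_{n+1})\iff i\in S.
\]
Let $D_{n+1}=D_n\cup\{u_i+v_S:i\notin S\}$. If $B=\bigcup_nB_n$, then $L(B)$ misses every $D_n$. So the formula $x+y\in L(B)$ has the independence property in $\cZ_B$.
\end{proof}

\begin{proposition}\label{prop:const}
If $A$ is not grid-free, then for some $k$ it is $(k,\ldots,k)$-deep for sequences of every length.
\end{proposition}
\begin{proof}
Let $k=3\sum_t|c_t|$, let $\sigma_d$ be the sequence of $d$ copies of $k$, and fix $n$. We show by induction on $d$ that there is $h_d$ such that $\theta_{\sigma_d,n}(X)$ holds for every definable $X\seq A^*$ containing the first entries $a^1_{ij}$ of an $h_d\times h_d$ subarray. Taking $X=A^*$ then proves the result. Let $h_0=1$.

For the induction step, let $|F|\leq n$. For $i'<i$ and $j'<j$, expanding
\[
w_{i'j'}=w_{i'j}+w_{ij'}-w_{ij}
\]
gives a representation with $k$ terms, one of which is $\pm a^1_{ij}$. Each subsum has the form $\ell_1\cdot\abar_{i'j}+\ell_2\cdot\abar_{ij'}+\ell_3\cdot\abar_{ij}$ with $(\ell_1,\ell_2,\ell_3)\neq0$. Color $(\{i',i\},\{j',j\})$ according to which subsums equal which elements of $F$. There are at most $(n+1)^{2^k}$ colors. If $h_{d+1}$ is large enough, Fact \ref{fact:Ram}$(b)$ gives a homogeneous subarray with $h_d+2$ rows and columns.

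Suppose some subsum is constant on this subarray. Varying $i'$ and using indiscernibility, we find that $\ell_1\cdot\abar$ depends only on the column. So $\ell_1=0$ by Lemma \ref{lem:array}. Varying $j'$ gives $\ell_2=0$, and then varying $i$ gives $\ell_3=0$, a contradiction. So all of these representations avoid $F$. Let $i'$ and $j'$ be the first row and column of the subarray. Then $X\cap N_k(w_{i'j'},F)$ contains $a^1_{ij}$ for all of its other rows $i$ and columns $j$, and the induction hypothesis applies.
\end{proof}

\section{Depth and $U$-rank}\label{sec:rank}

Through Proposition \ref{prop:omega}, we assume that $A$ is grid-free, so that $T$ is stable.

\begin{lemma}\label{lem:fork}
Let $M\prec M'$.
\begin{enumerate}[$(a)$]
\item If $a\in N_k(b,M)$, then $a$ forks with $b$ over $M$.
\item If $a\in A^*$ forks with $M'$ over $M$, then $a\in N_k(b,M)$ for some $k$ and $b\in M'$.
\item If $x\in\UU$ forks with $M'$ over $M$, then $x\in\acl(M'\zbar)$ for a finite tuple $\zbar$ from $A^*$.
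\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Let $b=z_1+\ldots+z_l$ avoid $M$, with $z_1=\pm a$. If $a\ind_Mb$, then Lemma \ref{lem:key} applies to $-z_1+b=z_2+\ldots+z_l$. It gives $I\seq\{2,\ldots,l\}$ with $z_1+\sum_{t\in I}z_t\in M$, a contradiction.

Parts $(b)$ and $(c)$. If $x$ forks with $M'$ over $M$, then by Theorem \ref{thm:stable} it is linked over $M$ with a tuple from $M'$. We may take the witnessing tuple $\zbar$ to be linearly independent modulo $M$, and then so is $(x,\zbar)$. Clearing denominators gives
\[
b:=n_0x+\sum_tn_tz_t\in M'
\]
with integer coefficients and $n_0\neq0$. This proves $(c)$. If $x\in A^*$, expand each multiple into equal terms. Every subsum of the resulting representation is a nontrivial combination of $(x,\zbar)$, so the representation avoids $M$.
\end{proof}

\begin{definition}
A partial type $\pi(x)$ containing $A(x)$ is \textbf{$\sigma$-deep} if each finite conjunction of its formulas defines a $\sigma$-deep subset of $A^*$ (after intersecting with $A^*$).
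\end{definition}

\begin{lemma}\label{lem:deep}$~$
\begin{enumerate}[$(a)$]
\item Suppose $M\prec M'$, $b\in M'$, and $a\in N_k(b,M)$. If $\tp(a/M')$ is $\sigma$-deep, then $\tp(a/M)$ is $(k,\sigma)$-deep.
\item Let $\Sigma$ be a nonempty set of sequences, linearly ordered by the subsequence relation. Let $\pi$ be a partial type over $M$ that is $(k,\sigma)$-deep for all $\sigma\in\Sigma$. Then there are $M'\succ M$ and a partial type $\pi'\supseteq\pi$ over $M'$ such that $\pi'$ is $\sigma$-deep for all $\sigma\in\Sigma$, and every realization of $\pi'$ forks with $M'$ over $M$.
\item If $M\prec M'$, $a\ind_MM'$, and $\tp(a/M)$ is $\sigma$-deep, then $\tp(a/M')$ is $\sigma$-deep.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Fix $n$ and an $M$-definable $X\seq A^*$ containing $a$. For finite $F\seq M$, the $M'$-definable set $X\cap N_k(b,F)$ contains $a$, and so satisfies $\theta_{\sigma,n}$. By elementarity, the same holds with some element of $M$ in place of $b$. So $\theta_{(k,\sigma),n}(X)$ holds in $M$, and therefore in $\UU$.

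Part $(b)$. Consider the conditions $\theta_{\sigma,n}(X\cap N_k(y,F))$ on $y$, where $X$ is defined by a finite part of $\pi$, $F\seq M$ is finite, $n\geq|F|$, and $\sigma\in\Sigma$. Each is satisfiable by hypothesis. By Remark \ref{rem:mono}$(a)$, any finitely many follow from a single one. Let $b$ satisfy all of them, and let $M'$ be a model containing $Mb$. Let $\pi'$ be $\pi$ together with the formulas $x\in N_k(b,F)$ for finite $F\seq M$. The assertion about forking is Lemma \ref{lem:fork}$(a)$.

Part $(c)$. Suppose $\varphi(x,e)\in\tp(a/M')$ and $\theta_{\sigma,n}(\varphi(A^*,e))$ fails. Since $\tp(a/M')$ is an heir of $\tp(a/M)$, the same is true for some $e$ from $M$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:U}
For $a\in A^*$ and $d\in\N$, we have $U(a/M)\geq d$ if and only if $\tp(a/M)$ is $\sigma$-deep for some $\sigma$ of length $d$. The depth of a nonempty $A$ equals the $U$-rank of the formula $A(x)$ whenever either is finite.
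\end{corollary}
\begin{proof}
The forward implication follows by induction on $d$ from Lemmas \ref{lem:fork}$(b)$ and \ref{lem:deep}$(a)$. For the converse, $d$ applications of Lemma \ref{lem:deep}$(b)$ give a forking chain of length $d$. Finally, if $A$ is $\sigma$-deep, then some complete type over $\Z$ is $\sigma$-deep by Remark \ref{rem:mono}$(b)$.
\end{proof}

\begin{proposition}\label{prop:ss}$~$
\begin{enumerate}[$(a)$]
\item There is no $k$ such that $A$ is $(k,\ldots,k)$-deep for sequences of every length.
\item $T$ is superstable if and only if there is no sequence $k_1,k_2,\ldots$ such that $A$ is $(k_1,\ldots,k_d)$-deep for all $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. Suppose there is such a $k$, and let $\Sigma$ consist of all sequences $(k,\ldots,k)$. Starting from $\{A(x)\}$, iterate Lemma \ref{lem:deep}$(b)$ for $|T|^+$ steps. At limit stages take unions, which preserves deepness. A realization of the final type forks at every step. This contradicts local character.

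Part $(b)$. Given such a sequence, iterate Lemma \ref{lem:deep}$(b)$ for $\omega$ steps, where at step $s$ the set $\Sigma$ consists of the finite initial segments of $(k_{s+1},k_{s+2},\ldots)$. We obtain an infinite forking chain, so $T$ is not superstable.

Now suppose there is no such sequence. If some $a\in A^*$ had $U(a/\Z)=\infty$, there would be models $M_0\prec M_1\prec\ldots$ with $a$ forking at each step. Lemma \ref{lem:fork}$(b)$ gives $k_s$ and $b_s\in M_s$ with $a\in N_{k_s}(b_s,M_{s-1})$. By Lemma \ref{lem:deep}$(a)$, $\tp(a/M_0)$ is then $(k_1,\ldots,k_d)$-deep for every $d$, a contradiction. So all elements of $A^*$ have ordinal rank. By Lemma \ref{lem:fork}$(c)$ and the Lascar inequalities, so does every forking extension of a $1$-type over $\Z$. Hence $T$ is superstable.
\end{proof}

The last part of the next proof uses canonical bases to insert a step into a forking chain. We take this device from Lange \cite{Lan}, who builds on a result of Buechler.

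\begin{proposition}\label{prop:omega}
For infinite grid-free $A$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $T$ is superstable of $U$-rank $\omega$.
\item $U(a/\Z)$ is finite for every $a\in A^*$.
\item $A$ is shallow.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)\Leftrightarrow(ii)$. Let $a_1,a_2,\ldots$ be independent realizations of a nonalgebraic type $p$ over $\Z$ containing $A(x)$. The representation $s_n=a_1+\ldots+a_n$ avoids $\Z$. So $s_n$ forks with $a_n$ by Lemma \ref{lem:fork}$(a)$, and for $n\geq2$ we get
\[
U(s_n/\Z)\geq U(s_n/\Z a_n)+1=U(s_{n-1}/\Z)+1.
\]
Hence $U(T)\geq U(p)+\omega$. This shows that $U(T)\geq\omega$, and that $(i)$ implies $(ii)$. If $(ii)$ holds, then by Lemma \ref{lem:fork}$(c)$ and the Lascar inequalities, every forking extension of a $1$-type over $\Z$ has finite rank. So $U(T)\leq\omega$.

$(ii)\Rightarrow(iii)$. Since $T$ is superstable, Proposition \ref{prop:ss}$(b)$ excludes the first kind of sequence in the definition of shallowness. Suppose $A$ is $(k_d,\ldots,k_1)$-deep for all $d$. The $(k_d,\ldots,k_1)$-deep types form a closed subset of $S_1(\Z)$. By Remark \ref{rem:mono}, these sets are nonempty and decrease with $d$. A type in their intersection has infinite rank by Corollary \ref{cor:U}, contrary to $(ii)$.

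$(iii)\Rightarrow(ii)$. By Proposition \ref{prop:ss}$(b)$, $T$ is superstable. Suppose $a\in A^*$ has infinite rank over $\Z$. Call $\sigma$ \emph{attained} if, for some model $M$, the type $\tp(a/M)$ is $\sigma$-deep and has finite rank. The empty sequence is attained, by any model containing $a$. We show that if $\sigma$ is attained then so is $(k,\sigma)$ for some $k$. Iterating this contradicts shallowness.

Let $M$ witness that $\sigma$ is attained. Choose a finite tuple $e$ from the canonical base of $\tp(a/M)$ with $a\ind_eM$. Since $a$ forks with $M$ over $\Z$, the tuple $e$ is not algebraic over $\Z$. So there is a model $M'$ with $U(e/M')=1$, and we may take $M'\ind_eMa$. Then $a\ind_MM'$. Choose a model $M''\supseteq M\cup M'$ with $a\ind_MM''$.

By Lemma \ref{lem:deep}$(c)$, $\tp(a/M'')$ is $\sigma$-deep. Its canonical base contains $e$, which is not algebraic over $M'$, so it forks over $M'$. By Lemmas \ref{lem:fork}$(b)$ and \ref{lem:deep}$(a)$, $\tp(a/M')$ is $(k,\sigma)$-deep for some $k$. Its rank is finite, because
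\[
U(a/M')\leq U(a/M'e)\oplus U(e/M')=U(a/M)+1.\qedhere
\]
\end{proof}

We now drop the assumption on $A$ and assemble the main results.

\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{thm:stable} gives $(i)\Rightarrow(iii)$. The implications $(iii)\Rightarrow(iv)\Rightarrow(v)$ are clear, and $(v)\Rightarrow(i)$ is Theorem \ref{thm:IP}. Propositions \ref{prop:const} and \ref{prop:ss}$(a)$ give $(i)\Leftrightarrow(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B}, each of the three conditions implies that $A$ is grid-free. For $(ii)$, note here that $\cZ_B$ is stable when $B$ is finite. Proposition \ref{prop:omega} for $\cZ^\sharp_A$ now gives $(i)\Leftrightarrow(iii)$, and for $\cZ_A$ it gives $(ii)\Rightarrow(i)$. If $A$ is shallow, then every infinite $B\seq A$ is shallow and hence grid-free. So the same proposition, applied to $\cZ_B$, gives $(i)\Rightarrow(ii)$.

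If $F$ is finite and nonempty, then $\cZ^\sharp_A$ and $\cZ^\sharp_{A+F}$ have the same $0$-definable sets once $1$ is named. So $(iii)$ passes from $A$ to $A+F$, which proves the last assertion.
\end{proof}

The same argument, with Proposition \ref{prop:ss}$(b)$ in place of Proposition \ref{prop:omega}, proves the following.

\begin{corollary}\label{cor:ss}
For $A\seq\Z$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item There is no sequence $k_1,k_2,\ldots$ such that $A$ is $(k_1,\ldots,k_d)$-deep for all $d$.
\item $\Th(\cZ_B)$ is superstable for every $B\seq A$.
\item $\Th(\cZ_A^\sharp)$ is superstable.
\end{enumerate}
\end{corollary}

\section{Examples of shallow sets}\label{sec:ex}

\subsection{Sets of depth one}

\begin{lemma}\label{lem:one}
Suppose $A$ is infinite, and for each $k$ there is a finite $F\seq\Z$ such that $|N_k(b,F)|$ is bounded independently of $b$. Then $A$ has depth $1$.
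\end{lemma}
\begin{proof}
Any infinite set is $(1)$-deep. Given $(k_1,k_2)$, let $F_1$ be the set provided for $k_1$, and answer $b_1$ with $F_2=\pm N_{k_1}(b_1,F_1)$. Single terms are subsums, so $N_{k_2}(b_2,F_2)$ is disjoint from $N_{k_1}(b_1,F_1)$ for every $b_2$.
\end{proof}

To recover the main theorem of \cite{CoSS} from Theorem \ref{A}, we need only one lemma of that paper, which is based on an argument of Poonen.

\begin{fact}\textnormal{\cite[Lemma 7.3]{CoSS}}\label{fact:Poon}
Suppose $S\seq\R^+$ and $\{s/t:s,t\in S,~t\leq s\}$ is closed and discrete. For each $k$ there is $\epsilon>0$ such that $|y_1+\ldots+y_l|\geq\epsilon\max_t|y_t|$ whenever $l\leq k$, $y_t\in\pm S$, and no subsum vanishes.
\end{fact}

\begin{proposition}
Infinite geometrically sparse sets have depth $1$.
\end{proposition}
\begin{proof}
Let $f$ witness geometric sparsity, with $|a-f(a)|\leq\Theta$ for all $a\in A$. Fix $k$, take $\epsilon$ from Fact \ref{fact:Poon} for $S=f(A)$, and let $F=\Z\cap[-2k\Theta,2k\Theta]$. Suppose $b=\sum_{t\leq l}\pm a_t$ avoids $F$, where $l\leq k$, and put $y_t=\pm f(a_t)$ with the same signs. No subsum of the $y_t$ vanishes, and $|b|/2\leq|\sum_ty_t|\leq2|b|$. Therefore
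\[
\frac{|b|}{2k}\leq\max_t|y_t|\leq\frac{2|b|}{\epsilon}.
\]
Ratios of distinct elements of $S$ are bounded away from $1$, and the fibers of $f$ have size at most $2\Theta+1$. So one term of the representation lies in a set that depends only on $b$ and has size bounded independently of $b$. Deleting this term leaves a shorter representation avoiding $F$. By induction on $l$, the number of such representations of $b$ is bounded independently of $b$. Now apply Lemma \ref{lem:one}.
\end{proof}

\begin{remark}
The $U$-rank of $A(x)$ in $\Th(\cZ_A)$ equals $U(A^{\indd})$. This is \cite[Theorem 2.10]{CoSS}, whose hypothesis of bounded formulas always holds by \cite{CoLa}. So, by Corollary \ref{cor:U}, the depth of a grid-free set is $U(A^{\indd})$ whenever either is finite. In particular, if $A$ is infinite and $A^{\indd}$ is mutually algebraic, then $A$ is grid-free by \cite{CoLa} and Theorem \ref{B}, and it has depth $1$. Corollary \ref{cor:U}, applied to $\cZ^\sharp_A$ and $\cZ^\sharp_{A+F}$, then shows that subsets of $A+F$ have depth at most $1$ for finite $F$.
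\end{remark}

\subsection{Sets of greater depth}

We now code forests on the factorials, in the manner of \cite[Theorem E]{CDHJR}. By a \emph{forest} we mean a set $V$ with a partial function $\pi$ such that, for each node $v$, the list of \emph{iterates} $v,\pi(v),\pi^2(v),\ldots$ terminates. The length of this list is the \emph{level} of $v$.

\begin{lemma}\label{lem:forest}
Fix $k,d\geq1$, a set $A$ of positive integers, and a forest $V$ in which each node carries at most two integers, called its \emph{atoms}. Assume that:
\begin{enumerate}[$(i)$]
\item each $a\in A$ is assigned a node $v$, and is written as an atom of $v$ plus at most one atom of $\pi(v)$;
\item there is a finite $S_0\seq V$ such that, in any vanishing signed sum of at most $4k$ atoms, the contribution of each node outside $S_0$ is $0$.
\end{enumerate}
Then the set of $a\in A$ whose node has level at most $d$ is not deep in $A$ for the sequence of $d+1$ copies of $k$.
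\end{lemma}
\begin{proof}
We may assume $S_0$ is closed under $\pi$. In round $s$, let $F_s$ consist of $0$ and all signed sums of at most $2k$ atoms of nodes in $S_{s-1}$. Given $b_s$, fix a representation of it with at most $k$ terms. (If there is none, then $N_k(b_s,F_s)$ is empty and we are done.) Form $S_s$ from $S_{s-1}$ by adding, for each node with an atom in this representation, all of its iterates of level at most $d$. Then $S_s$ is closed under $\pi$ and $|S_s|\leq|S_0|+2kds$. So the sizes of the sets $F_s$ are bounded in advance.

Suppose $a\in N_k(b_s,F_s)$ has a node $v$ of level at most $d$. Then $v\notin S_{s-1}$, since otherwise $\pm a\in F_s$. Let $v'$ be the last iterate of $v$ outside $S_{s-1}$, and let $D$ be the set of nodes having $v'$ as an iterate. Note that $D\cap S_{s-1}=\emptyset$. In a representation witnessing $a\in N_k(b_s,F_s)$, consider the subsum of the terms whose nodes lie in $D$. It contains all atoms from $D$ that occur in the representation, and its other atoms belong to $\pi(v')\in S_{s-1}$. If the fixed representation of $b_s$ had no atom from $D$, then by $(ii)$ this subsum would lie in $F_s$. So it has such an atom, and hence $v'\in S_s$.

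Thus, whenever $a\in N_k(b_s,F_s)$, some iterate of $v$ lies in $S_s\setminus S_{s-1}$. This can happen for at most $d$ values of $s$.
\end{proof}

\begin{proposition}
For every $h\geq1$ there is a subset of $\N$ of depth $h$. There is also a shallow subset of $\N$ of infinite depth.
\end{proposition}
\begin{proof}
Partition $Q=\{n!:n\geq3\}$ into infinite sets $Q_{h,s}$, for $1\leq s\leq h$, so that $n!\in Q_{h,s}$ implies $h^2\leq n$. Make $Q$ a forest by choosing surjections $\pi\colon Q_{h,s+1}\to Q_{h,s}$ with infinite fibers. Set
\[
A_h=\bigcup_{s\geq1}Q_{h,s}\ \cup\ \bigcup_{s\geq2}\{q+h\pi(q):q\in Q_{h,s}\},\qquad A=\bigcup_hA_h.
\]
Give $q\in Q_{h,s}$ the atoms $q$ and $hq$, and let $q$ be the node of $q$ and of $q+h\pi(q)$. Consider a vanishing signed sum of at most $4k$ atoms. If $n!$ is the largest node with nonzero contribution, then $n!\leq4k\sqrt n\,(n-1)!$, and so $n\leq16k^2$. Thus Lemma \ref{lem:forest} applies for every $k$. In particular, $A_h$ has depth at most $h$.

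For the reverse inequality, in round $s\leq h$ choose a large $q_s\in Q_{h,s}$, with $q_s>q_{s-1}=\pi(q_s)$ if $s>1$. Play
\[
b_s=h^{h-s}q_s=\sum_{t=s}^{h-1}(-1)^{t-s}h^{h-1-t}(q_{t+1}+hq_t)+(-1)^{h-s}q_h.
\]
The right side expands to a representation with at most $h^h$ terms. Each subsum is a nontrivial integer combination of $q_s,\ldots,q_h$, with coefficients bounded in terms of $h$. If $q_s$ is large enough, it therefore has absolute value at least $q_s/2$ and lies outside $F_s$. So $q_h\in N_{h^h}(b_s,F_s)$ for all $s$. Hence $A_h$ has depth $h$, and $A$ has infinite depth.

It remains to show that $A$ is shallow. Fix $k$. Let $A'$ be the set of elements of $A$ whose node has $h\leq4k$, and let $A''=A\setminus A'$. By Lemma \ref{lem:forest}, $A'$ is not deep in $A$ for any sequence of length greater than $4k$.

To handle $A''$ we change the forest. For each node $q$ with $h>4k$, move the atom $hq$ to a new node $q^+$ of level $1$, and replace the parent $\pi(q)$ of $q$, if it has one, by $\pi(q)^+$. Condition $(ii)$ of the lemma still holds, since $\alpha+\beta h=0$ and $|\alpha|\leq4k$ force the integers $\alpha,\beta$ to vanish. The nodes of elements of $A''$ now have level at most $2$. So $A''$ is not $(k,k,k)$-deep in $A$.

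By Remark \ref{rem:mono}, $A$ is not $\sigma$-deep if $\sigma$ has length greater than $4k$ and has three entries that are at most $k$. Given a sequence $k_1,k_2,\ldots$, take $k=\max\{k_1,k_2,k_3\}$. For large $d$, this rules out both $(k_1,\ldots,k_d)$ and $(k_d,\ldots,k_1)$.
\end{proof}

\section{Growth of superstable sets}\label{sec:growth}

Theorem \ref{C} is the combination of the three results in this section. The first uses pseudofinite counting in the style of Hrushovski \cite{Hr}, followed by a stabilizer argument familiar from indecomposability theorems for superstable groups.

\begin{theorem}
If $A\seq\N$ and $\Th(\cZ_A)$ is superstable, then $|A\cap I|=O(|I|^\epsilon)$ for every $\epsilon>0$, uniformly over finite intervals $I$.
\end{theorem}
\begin{proof}
Suppose not, and let $G$ be an ultrapower of $\cZ_A$ by a nonprincipal ultrafilter on $\N$. We use the ordering of $G$ and the cardinalities of its internal sets, but ``definable'' refers only to the language of $\cZ_A$. There is an interval $I\seq G$ of infinite length $\nu$ such that $A(G)\cap I$ is \emph{large}, meaning that it has size at least $\nu^\delta$ for some real $\delta>0$.

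In a superstable theory, Shelah's rank $R^\infty$ is ordinal valued, and an extension of types is nonforking exactly when it preserves this rank. Among definable $X\seq A(G)$ with $X\cap I$ large, choose one of least $R^\infty$-rank. Let $M\prec G$ be a countable model over which $X$ is defined. Put $Y=X\cap I$, fix a real $\delta>0$ with $|Y|\geq\nu^{2\delta}$, and fix an integer $k\geq\max\{2,2/\delta\}$.

Call $a\in Y$ \emph{wide over $b$} if every $Mb$-definable set containing $a$ has more than $\nu^\delta$ elements in $Y$. In this case $a\notin M$, and $R^\infty(a/Mb)=R^\infty(X)$ by minimality. Hence $a\ind_Mb$.

\smallskip
\noindent\textit{Claim}: There are $a_1,\ldots,a_k\in Y$, with sum $s$, such that some $a_i$ is wide over $s$ and wide over $s-a_i$.

\noindent\textit{Proof}: Enumerate the formulas $\varphi_j(x,y)$ over $M$, for $j\geq1$. Let $Z_r(b)$ be the union of those sets $\varphi_j(Y,b)$, with $j\leq r$, that have size at most $\nu^\delta$. Let $P_r$ be the internal set of tuples in $Y^k$ such that $a_i\notin Z_r(s-a_i)$ for all $i$, and $a_i\notin Z_r(s)$ for some $i$. The element $s-a_i$ is determined by the other coordinates, and $s$ takes at most $k\nu$ values. So
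\[
|Y^k\setminus P_r|\leq kr\nu^\delta|Y|^{k-1}+k\nu(r\nu^\delta)^k\leq(kr\nu^{-\delta}+kr^k\nu^{-1})|Y|^k<|Y|^k.
\]
Thus the sets $P_r$ are nonempty, and they decrease with $r$. By countable saturation, some tuple lies in all of them. For this tuple, a single index $i$ works for all $r$.\claim

\smallskip
Put $a=a_i$ and $t=s-a$, so that $a\ind_Mt$ and $a\ind_Ms$. Let $p$ and $q$ be the nonforking extensions to $G$ of $\tp(t/M)$ and $\tp(s/M)$. Suppose $a'\in G$ realizes $\tp(a/M)$, and let $t'\models p$. By stationarity, $\tp(t',a'/M)=\tp(t,a/M)$. So $t'+a'$ realizes $\tp(s/M)$ and is independent from $a'$ over $M$. It is also independent from $G$ over $Ma'$, and therefore realizes $q$. Thus $p+a'=q$. Since $a\notin M$, we may choose $a'\neq a$. Then $p+e=p$ for $e=a-a'\neq0$.

Let $B$ be the set of sums of $k-1$ elements of $A(G)$, and let $D$ be the set of $g\in G$ such that the formula $x+g\in B$ belongs to $p$. Then $0\in D$ and $D+e=D$. By definability of types, $D$ is internal. Since $p$ is finitely satisfiable in $M$ and $B$ has no negative elements, each $g\in D$ satisfies $g\geq-m$ for some $m\in M$. The countable set $M$ is bounded in $G$, so $D$ is bounded below. Hence $D$ has a least element, which contradicts $D+e=D$.
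\end{proof}

For grid-free sets, a finite argument gives the same bound without superstability.

\begin{proposition}
If $A\seq\Z$ is grid-free, then $|A\cap I|=O(|I|^{1/k})$ for every $k\geq1$, uniformly over finite intervals $I$.
\end{proposition}
\begin{proof}
By Theorem \ref{B}, there are $n$ and a sequence $\sigma=(2k,\ldots,2k)$, of length $d$ say, such that $\theta_{\sigma,n}(A)$ fails. Put $m=(2n+1)^{2k}$ and $\eta=1/(4k^2m)$. Start with $Y=A\cap I$, which we may assume nonempty, and play sets $F$ witnessing this failure. As long as some $b$ has $|Y\cap N_{2k}(b,F)|>\eta|Y|$, replace $Y$ by this intersection. This cannot happen $d$ times. We obtain $Y\seq A\cap I$ and $F$ such that $|Y|\geq\eta^d|A\cap I|$, $|F|\leq n$, and $|Y\cap N_{2k}(b,F)|\leq\eta|Y|$ for all $b$.

Let $F'$ consist of $0$ and all sums of at most $2k$ elements of $\pm F$, so $|F'|\leq m$. Call $\abar\in Y^k$ \emph{good} if $a_i\notin F'$ for all $i$, and $a_j\notin N_{2k}(f-a_i,F)$ for all $i\neq j$ and $f\in F'$. We may assume $|Y|\geq4km$, and then at least half of the tuples are good.

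Suppose $\abar$ is good and $\abar'\in Y^k$ has the same sum. Place the terms $a_1,\ldots,a_k$ and $-a'_1,\ldots,-a'_k$ in a single block. As long as some block has a proper subsum in $F$, split that subsum off as a new block. At the end, each block has its sum in $F'$ and has no proper subsum in $F$. If a block with sum $f$ contained $a_i$ and $a_j$, with $i\neq j$, then deleting $a_i$ would show that $a_j\in N_{2k}(f-a_i,F)$. Also, no $a_i$ forms a block by itself. So every block consists of one $a_i$ and one $-a'_j$, and there are at most $k!\,m^k$ possibilities for $\abar'$.

There are at most $k|I|$ possible sums. Hence $|Y|^k/2\leq k|I|\cdot k!\,m^k$, and the result follows.
\end{proof}

Finally, the usual greedy construction of generalized Sidon sets shows that these bounds are optimal.

\begin{proposition}
If $g(n)=O(n^\epsilon)$ for every $\epsilon>0$, then some infinite $A\seq\N$ of depth $1$ satisfies $A(n)\geq g(n)$ for all large $n$.
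\end{proposition}
\begin{proof}
We may assume $g(n)\to\infty$. Let $n_m$ be the least $n\geq1$ with $g(n)>m-1$. Then $\log n_m/\log m\to\infty$. So there is a nondecreasing unbounded sequence of positive integers $h_m$ with $(4m)^{h_m}\leq n_m$ for all large $m$.

Let $a_m$ be the least positive integer $x$ such that none of $x,2x,\ldots,h_mx$ is a sum of at most $h_m$ elements of $\pm\{a_1,\ldots,a_{m-1}\}$. The $a_m$ are distinct, and
\[
a_m\leq h_m(2m-1)^{h_m}+1\leq(4m)^{h_m}.
\]
Let $A=\{a_m:m\geq1\}$. If $n$ is large and $m=\lceil g(n)\rceil$, then $a_1,\ldots,a_m\leq n_m\leq n$. So $A(n)\geq g(n)$.

Given $k$, let $F=\{0\}\cup\pm\{a_m:h_m<2k\}$. A representation avoiding $F$ uses only elements $a_m$ with $h_m\geq2k$, and never uses one with both signs. Consider two such representations of $b$, each with at most $k$ terms. If some $a_m$ had different coefficients in them, the largest such $m$ would contradict the choice of $a_m$. So they have the same terms, and $|N_k(b,F)|\leq k$. Now apply Lemma \ref{lem:one}.
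\end{proof}

Our arguments leave open the case of strictly stable sets that are not grid-free.

\begin{question}
If $A\seq\N$ and $\Th(\cZ_A)$ is stable, must $A(n)=O(n^\epsilon)$ for every $\epsilon>0$?
\end{question}

\end{document}
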